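\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Eig}{\operatorname{Eig}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large Optimal Gradient Estimates for Dirichlet and Neumann Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be a Dirichlet eigenfunction with eigenvalue $\lambda$ on a compact
$d$-dimensional manifold with Ricci curvature at least $-K$ and boundary mean
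curvature at least $-\theta$. For all $d\ge2$, $K,\theta\ge0$ and $\lambda>0$ we
determine the smallest and the largest possible value of
$\|\nabla\phi\|_\infty/\|\phi\|_\infty$. In closed form we obtain
$$\frac{\beta_d\,\lambda}{\sqrt{\lambda+2K/3}}
\le\frac{\|\nabla\phi\|_\infty}{\|\phi\|_\infty}\le\theta+\sqrt{\lambda+K},$$
where $\beta_d$ is the maximal slope of a normalized Bessel function. Negative $K$
and $\theta$ are treated as well. For Neumann eigenfunctions we find the optimal
bounds when the boundary is convex and $K\ge0$, and the optimal leading constants
for an arbitrary boundary.
\end{abstract}

\section{Introduction}

Throughout, $D$ is a smooth compact connected Riemannian manifold of dimension
$d\ge2$ with smooth boundary $\partial D$. Denote by $\Eig(\Delta)$ and
$\Eig_N(\Delta)$ the sets of non-trivial Dirichlet and Neumann eigenpairs
$(\phi,\lambda)$, with $\Delta\phi=-\lambda\phi$ and $\lambda>0$, and put
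$\cR(\phi)=\|\nabla\phi\|_\infty/\|\phi\|_\infty$. Shi and Xu \cite{SX} proved that
\begin{equation}\label{two}
c_1(D)\sqrt\lambda\le\cR(\phi)\le c_2(D)\sqrt\lambda,\qquad(\phi,\lambda)\in\Eig(\Delta),
\end{equation}
for some positive constants. The Neumann case is due to Hu, Shi and Xu \cite{HSX}.

Let $N$ be the inward unit normal, $\I(X,Y)=-\langle\nabla_XN,Y\rangle$ the second
fundamental form and $H$ its trace. Arnaudon, Thalmaier and Wang \cite{ATW} made
\eqref{two} explicit under the conditions
\begin{equation}\label{curv}
\Ric\ge-K,\qquad H\ge-\theta,
\end{equation}
with $K,\theta\ge0$; see also \cite{CTT}. Their lower bound is
$\lambda(d(\lambda+K))^{-1/2}(1+K/\lambda)^{-\lambda/(2K)}$, and their upper bound is
at least $\sqrt{\e(\lambda+K)}$. For $K=\theta=0$ their constants are
$c_1=1/\sqrt{d\e}$ and $c_2\approx1.83$.

Sharp \emph{upper} bounds are known in some cases. For $K=\theta=0$ one has $c_2=1$,
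by the classical maximum principle for $|\nabla\phi|^2+\lambda\phi^2$; see
\cite{LY,Sp}, and \cite{XX} for the case of equality. For closed manifolds, and for
the Neumann problem with convex boundary, Kr\"oger \cite{Kr} and Bakry and Qian
\cite{BQ} compared $|\nabla\phi|$ with one-dimensional models. Related comparisons,
including Dirichlet problems, were obtained with two-point functions in
\cite{AX,LTW}. Recently Espinar, Gonz\'alez-Ib\'a\~nez and Mar\'in \cite{EGM} compared
positive solutions of semilinear Dirichlet problems with radial solutions selected
through the gradient on the boundary. To our knowledge, the optimal lower bound for
$\cR(\phi)$ has not been determined before, even when $K=0$, nor has the optimal
Dirichlet upper bound for general $K$ and $\theta$.

In this paper we determine both. They are expressed through the equations
\begin{gather}
h'+\frac{h^2}{n-1}=K,\label{ric}\\
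v''+hv'+\lambda v=0,\label{ode}
\end{gather}
where $n\ge2$ is a real parameter.

For the lower bound, let $s''=Ks/(n-1)$, $s(0)=0$, $s'(0)=1$. Then $h_0=(n-1)s'/s$
solves \eqref{ric}. Let $v_0$ solve \eqref{ode} with $h=h_0$, $v_0(0)=1$ and
$v_0'(0)=0$, and let $R\in(0,\infty]$ be its first zero. For $n=d$, $v_0$ is the
radial eigenfunction of the space form with Ricci curvature $-K$. Set
$$m_n(K,\lambda)=\sup_{(0,R)}|v_0'|.$$
If $K=0$, then $v_0(t)=j_n(\sqrt\lambda\,t)$ with
$j_n(t)=\Gamma(n/2)(2/t)^{n/2-1}J_{n/2-1}(t)$, and
$$m_n(0,\lambda)=\beta_n\sqrt\lambda,\qquad\beta_n:=\max_{t>0}|j_n'(t)|.$$

For the upper bound, let $(h_1,v_1)$ solve \eqref{ric} and \eqref{ode} with
$h_1(0)=\theta$, $v_1(0)=0$ and $v_1'(0)=1$. Let $[0,b)$ be the maximal interval on
which $h_1$ is finite and $v_1'>0$. Set
$$v_*=\sup_{[0,b)}v_1,\qquad M_n(K,\theta,\lambda)=\frac1{v_*}\sup_{[0,b)}v_1'.$$
We shall see that $v_*<\infty$ whenever this constant is used. For $K,\theta\ge0$
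one simply has $M_n=1/v_1(b)$.

\begin{theorem}\label{T1}
Let $d\ge2$ and $K,\theta\in\R$.
\begin{enumerate}
\item[(1)] If \eqref{curv} holds, then every $(\phi,\lambda)\in\Eig(\Delta)$ satisfies
\begin{equation}\label{main}
m_d(K,\lambda)\le\cR(\phi)\le M_d(K,\theta^+,\lambda).
\end{equation}
For a first eigenfunction, $\theta^+$ may be replaced by $\theta$. If $K,\theta\ge0$, then
\begin{equation}\label{expl}
\frac{\beta_d\,\lambda}{\sqrt{\lambda+2K/3}}\le\cR(\phi)\le\theta+\sqrt{\lambda+K}.
\end{equation}
\item[(2)] If $K,\theta\ge0$, then for every $\lambda>0$ each bound in \eqref{main} is
attained on some $d$-manifold satisfying \eqref{curv}.
\item[(3)] For general $K,\theta$, suppose that $\lambda$ is a Dirichlet eigenvalue of
some $d$-manifold satisfying \eqref{curv}. Among all such manifolds, the lower bound
in \eqref{main} is attained. The upper bound is the supremum of $\cR(\phi)$ if
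$\theta\ge0$ or $\theta>-\sqrt{(d-1)K^+}$. If $\lambda$ is the first eigenvalue of such
a manifold, the supremum over first eigenfunctions is $M_d(K,\theta,\lambda)$,
whatever the sign of $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the case $V=0$, $n=d$ of Theorems \ref{Tlow} and \ref{Tup}. Parts (2) and
(3) are proved in Subsection \ref{opt}.
\end{proof}

Thus the problem is solved in the whole range $K,\theta\ge0$ considered in \cite{ATW}.
The alternative hypothesis of \cite{ATW}, that
$\frac12\Delta\dist(\cdot,\partial D)\le\alpha_0$, implies $H\ge-2\alpha_0$ and is
therefore covered by \eqref{main}. For $K=0$ the best lower constant is
$$\beta_2=\max J_1\approx0.582,\qquad\beta_3\approx0.436,$$
compared with $0.429$ and $0.350$ in \cite{ATW}. Among Euclidean domains it is attained
only by radial eigenfunctions of balls (Proposition \ref{rig}). If $\lambda_1$ is the
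first eigenvalue and $K,\theta\ge0$, then \eqref{expl} gives \eqref{two} with
$$c_1(D)=\beta_d\Big(1+\frac{2K}{3\lambda_1}\Big)^{-1/2},\qquad
c_2(D)=\frac{\theta+\sqrt{\lambda_1+K}}{\sqrt{\lambda_1}}.$$
One case of \eqref{main} is left open: we do not know the best upper bound for
sign-changing eigenfunctions when $\theta<0$ and $\theta\le-\sqrt{(d-1)K^+}$.

The proofs use the maximum principle in place of stochastic analysis. The upper bound
adapts the comparison of \cite{Kr,BQ} to the Dirichlet condition. As in
\cite[Section 5]{AX}, we move a family of barriers until first contact. The lower bound
also comes from an \emph{upper} comparison. If $\|\nabla\phi\|_\infty$ were too small,
then near the top of $\phi$ the gradient would be dominated by that of a radial model
of dimension larger than $d$. This is impossible at a maximum point. An obstruction of
a similar kind underlies the comparison of maxima in \cite{Kr,BQ}.

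We turn to the Neumann problem, where $\partial D=\varnothing$ is allowed. A non-convex
boundary is compensated by a weight $f$, as in \cite{W07,ATW}.

\begin{theorem}\label{T2}
Assume $\Ric\ge-K$ for some $K\in\R$, and let $(\phi,\lambda)\in\Eig_N(\Delta)$.
\begin{enumerate}
\item[(1)] If $\partial D$ is convex or empty, then
$m_d(K,\lambda)\le\cR(\phi)\le M_d(K,0,\lambda)$. If $K\ge0$, then \eqref{expl} holds
with $\theta=0$, and both $m_d$ and $M_d$ are attained for every $\lambda>0$.
\item[(2)] In general, let $f\in C^2(D)$ satisfy $\inf f=1$ and $\I+N\log f\ge0$. Put
$\gamma=\|\nabla\log f\|_\infty$ and $K(f)=\sup_D\{K+2|\nabla\log f|^2-\Delta\log f\}$.
Then for every $\eps>0$,
$$\frac{\beta_{d+\eps}\,\lambda}{\|f\|_\infty^2\sqrt{\lambda+K(f)^++4\gamma^2/\eps}}
\le\cR(\phi)\le\|f\|_\infty\Big(\gamma+\sqrt{\lambda+K(f)^+}\Big).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $V=0$ and $n=d$ in Theorems \ref{Tconv} and \ref{Tnon}.
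\end{proof}

The upper bound in part (1) follows from \cite{Kr,BQ} and is included for completeness.
Part (2) is not claimed to be optimal for fixed $\lambda$, but it gives the optimal
leading constants.

\begin{corollary}\label{C}
For every $D$ there is a constant $C$ such that
$$\beta_d\sqrt\lambda-C\le\cR(\phi)\le\sqrt\lambda+C,\qquad
(\phi,\lambda)\in\Eig(\Delta)\cup\Eig_N(\Delta).$$
On the unit ball of $\R^d$, neither $\beta_d$ nor $1$ can be improved, for either
boundary condition.
\end{corollary}

\section{Proof of Theorem \ref{T1}}

We prove the estimates for $L=\Delta+\nabla V$ with $V\in C^\infty(D)$, under the
Bakry--\'Emery condition
\begin{equation}\label{CD}
\Ric-\Hess_V-\frac{dV\otimes dV}{n-d}\ge-K
\end{equation}
for some $n\in[d,\infty]$. If $n=d$, then $V$ is constant and the last term on the left
is omitted. If $n=\infty$, fractions with $n$ in the denominator are zero. The sets
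$\Eig(L)$ and $\Eig_N(L)$ are defined as before.

The next two lemmas apply to both boundary conditions. Note that in both cases
$\nabla\phi=0$ at a maximum point of $|\phi|$.

\begin{lemma}\label{Lboch}
Assume \eqref{CD} and $L\phi=-\lambda\phi$. Let $(h,v)$ be smooth and satisfy
\eqref{ode} on an interval where $v'\ne0$. Suppose that $\phi=c\,v(\rho)$ on a
relatively open subset of $D$, with $c\ne0$. Put $q=|\nabla\rho|$ and $\xi=v''/v'$, and
evaluate $h,\xi$ and their derivatives at $\rho$. Then
\begin{equation}\label{Lrho}
L\rho=h+\xi(1-q^2).
\end{equation}
Where $q>0$, with $\nu=\nabla\rho/q$ and $A=\langle\nabla q,\nu\rangle$,
\begin{equation}\label{key}
L\log q\ge\frac{(h+\xi(1-q^2)-A)^2}{(n-1)q^2}-\frac{A^2}{q^2}+h'-K+\xi'(1-q^2)-2\xi A.
\end{equation}
Suppose in addition that
\begin{equation}\label{super}
h'+\frac{h^2}{n-1}\ge K,
\end{equation}
that $q\le1$ near a point $x$, and that $q(x)=1$. If $x\in\partial D$, suppose also that
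$Nq(x)\ge0$. Then $q=1$ near $x$.
\end{lemma}

\begin{proof}
The identity $v'L\rho+v''q^2=-\lambda v=v''+hv'$ gives \eqref{Lrho}. Since
$\nabla q=\Hess_\rho(\nu,\cdot)^\sharp$, splitting the Hessian along $\nu$ and
$\nu^\perp$ gives
$$|\Hess_\rho|^2\ge A^2+2(|\nabla q|^2-A^2)+\frac{(\Delta\rho-A)^2}{d-1}.$$
By Bochner's formula, \eqref{CD} and the inequality
$\frac{X^2}{d-1}+\frac{Y^2}{n-d}\ge\frac{(X+Y)^2}{n-1}$,
$$\tfrac12Lq^2\ge2|\nabla q|^2-A^2+\frac{(L\rho-A)^2}{n-1}-Kq^2
+\langle\nabla L\rho,\nabla\rho\rangle.$$
The left side equals $q^2L\log q+2|\nabla q|^2$. By \eqref{Lrho}, the last term equals
$q^2(h'+\xi'(1-q^2)-2\xi A)$. This proves \eqref{key}.

For the last claim put $Q=\log q\le0$. Near $x$ we have $|A|\le|\nabla Q|$ and
$|1-q^2|\le2|Q|$. Hence \eqref{key} and \eqref{super} give $LQ\ge-C|\nabla Q|+CQ$ for
some $C>0$. That is, $LQ+\langle B,\nabla Q\rangle-CQ\ge0$ with a bounded vector field
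$B$. The strong maximum principle and Hopf's boundary lemma
\cite[Theorem 3.5, Lemma 3.4]{GT} show that $Q=0$ near $x$.
\end{proof}

\begin{lemma}\label{Lslide}
Let $\phi$ be an eigenfunction. Let $G_c(x)>0$ be continuous in
$(c,x)\in(c_0,\infty)\times D$, with $\min_DG_c\to\infty$ as $c\to\infty$. Suppose that
whenever $|\nabla\phi|\le G_c$ on $D$, the contact set $\{|\nabla\phi|=G_c\}$ is open in
$D$. Then $|\nabla\phi|<G_c$ for all $c>c_0$.
\end{lemma}

\begin{proof}
Such a contact set is also closed, and it misses the critical points of $\phi$. So it is
empty. The continuous function $c\mapsto\max_D|\nabla\phi|/G_c$ therefore omits the
value $1$, and it tends to $0$ as $c\to\infty$.
\end{proof}

\subsection{Lower bound estimate}

No assumption on the curvature of the boundary is needed here.

\begin{theorem}\label{Tlow}
Assume \eqref{CD} with $n<\infty$, and let $(\phi,\lambda)\in\Eig(L)$. Then
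$\cR(\phi)\ge m_n(K,\lambda)$. If $K\ge0$, then also
$\cR(\phi)\ge\beta_n\lambda/\sqrt{\lambda+2K/3}$.
\end{theorem}

We normalize $\max\phi=\|\phi\|_\infty=1$. By a \emph{profile of dimension} $k$ we mean
a smooth function $v$ on an interval $[0,r]$ such that
$$v(0)=1,\quad v'(0)=0,\quad v''(0)=-\lambda/k,\quad v'<0\ \text{on }(0,r],\quad v(r)\ge0.$$
Its drift $h$ is defined on $(0,r]$ by \eqref{ode}. We put $W=|v'|\circ v^{-1}$ on
$[v(r),1]$, and $W=|v'(r)|$ on $(-\infty,v(r)]$.

Since $(s^{n-1}v_0')'=-\lambda s^{n-1}v_0$, the restriction of $v_0$ to $[0,r]$ is a
profile of dimension $n$ for every finite $r\le R$. (If $K<0$, the same identity shows
that $v_0$ vanishes before $s$ does, because $s^{1-n}$ is not integrable at the zero of
$s$.)

\begin{lemma}\label{Lprof}
Let $v$ be a profile of dimension $k$.
\begin{enumerate}
\item[(a)] If $\phi$ is a Dirichlet eigenfunction, $h$ satisfies \eqref{super} and
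$\|\nabla\phi\|_\infty\le|v'(r)|$, then $|\nabla\phi|\le W(\phi)$ on $D$.
\item[(b)] If $\phi$ is a Dirichlet or Neumann eigenfunction and
$|\nabla\phi|\le W(\phi)$ on $D$, then $k\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $G_c=cW(\phi/c)$ for $c>1$, and suppose that $|\nabla\phi|\le G_c$. Where
$\phi\le cv(r)$ we have $G_c=c|v'(r)|>|\nabla\phi|$. Hence a contact point satisfies
$\phi>cv(r)\ge0$, and so it lies in the interior. Near it $\phi=cv(\rho)$ with
$0<\rho<r$, and $q=|\nabla\phi|/G_c$. By Lemma \ref{Lboch} the contact set is open. Apply
Lemma \ref{Lslide} and let $c\downarrow1$.

(b) Let $\phi(x_0)=1$. Then $\nabla\phi(x_0)=0$, so $\Delta\phi(x_0)=-\lambda$. Thus
$\Hess_\phi(x_0)$ has a unit eigenvector $X$ with eigenvalue $-\mu\le-\lambda/d$. One of
$\pm X$ is the initial velocity of a smooth curve in $D$ starting at $x_0$. Along this
curve,
$$1-\phi=\tfrac12\mu t^2+o(t^2),\qquad|\nabla\phi|^2=\mu^2t^2+o(t^2).$$
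On the other hand $W(u)^2=\frac{2\lambda}k(1-u)+o(1-u)$ as $u\uparrow1$. Therefore
$\mu\le\lambda/k$, and so $k\le d$.
\end{proof}

The closed-form bound uses an explicit profile.

\begin{lemma}\label{Lbes}
Let $k\ge2$ and $K\ge0$. There is a profile of dimension $k$ such that
$$h'+\frac{h^2}{k-1}\ge K,\qquad0\le\xi=\frac{v''}{v'}\le\frac h{k-1},\qquad
|v'(r)|=\frac{\beta_k\lambda}{\sqrt{\lambda+2K/3}}.$$
\end{lemma}

\begin{proof}
Let $j=j_k$, $y=-j'$, and let $R_k$ be the first zero of $j$. On $(0,R_k]$ we have
$t^{k-1}y(t)=\int_0^tu^{k-1}j(u)\,du$. Hence $y>0$ and $y\ge tj/k$, so that
$$y'=j-(k-1)y/t\le y/t.$$
Moreover $(t^{k-1}y')'=t^{k-3}(k-1-t^2)y$ and $y'(0)>0>y'(R_k)$. So $y'$ changes sign
exactly once in $(0,R_k)$, at a point $r_k$. Since $j^2+y^2$ is non-increasing on
$(0,\infty)$, we have $y(r_k)=\beta_k$.

Put $\mu=\lambda+2K/3$, $r=r_k/\sqrt\mu$ and
$$v(t)=1-\frac\lambda\mu\big(1-j(\sqrt\mu\,t)\big),\qquad0\le t\le r.$$
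This is a profile of dimension $k$ with $|v'(r)|=\beta_k\lambda/\sqrt\mu$ and
$0\le\xi\le1/t$. In particular $|v'|/t$ is non-increasing, so $1-v\ge t|v'|/2$. The
equation for $j$ gives $v''+\frac{k-1}tv'=-\lambda v+\frac{2K}3(1-v)$. Consequently
$$h=\frac{k-1}t+g,\qquad g=\frac{2K}3\,\frac{1-v}{|v'|}\ge\frac{Kt}3.$$
Thus $\xi\le h/(k-1)$. Finally $g'=2K/3-g\xi\ge2K/3-g/t$, so
$$h'+\frac{h^2}{k-1}=g'+\frac{2g}t+\frac{g^2}{k-1}\ge\frac{2K}3+\frac gt\ge K.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlow}]
Let $k>n$. A profile of dimension $k$ with $h'+h^2/(k-1)\ge K$ satisfies \eqref{super}.
Since $k>d$, Lemma \ref{Lprof} shows that $\|\nabla\phi\|_\infty>|v'(r)|$.

Fix $r<R$ and apply this to the function $v_0$ formed with $k$ in place of $n$. It is a
profile on $[0,r]$ for $k$ close to $n$, and it depends continuously on $k$ in
$C^1([0,r])$. Letting $k\downarrow n$ and taking the supremum over $r$ proves the first
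claim. The second follows in the same way from Lemma \ref{Lbes}.
\end{proof}

We record a fact that is used several times. For a solution of \eqref{ode}, the energy
\begin{equation}\label{energy}
E=v'^2+\lambda v^2\quad\text{satisfies}\quad E'=-2hv'^2.
\end{equation}
If $R=\infty$, then $K>0$, and the energy of $v_0$ decreases to $0$. Indeed, $v_0$ and
$E$ converge, so $v_0'\to0$, and then \eqref{ode} forces $v_0\to0$. Hence the supremum
defining $m_n$ is always attained at some finite $r_0\le R$.

\begin{proposition}\label{rig}
Let $V=0$, $n=d$, $(\phi,\lambda)\in\Eig(\Delta)$ and $\cR(\phi)=m_d(K,\lambda)$. Let
$\phi(x_0)=\|\phi\|_\infty=1$. Then $B(x_0,r_0)$ is isometric to a ball in the space
form, and $\phi=v_0(\dist(x_0,\cdot))$ on it. For a domain $D\subset\R^d$, the equality
$\cR(\phi)=\beta_d\sqrt\lambda$ holds if and only if $D$ is a ball and $\phi$ is radial.
\end{proposition}

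\begin{proof}
Write $\varrho=\dist(x_0,\cdot)$. Lemma \ref{Lprof}(a), applied to $v_0|_{[0,r_0]}$, shows
that $v_0^{-1}(\max\{\phi,v_0(r_0)\})$ is $1$-Lipschitz. So $\phi\ge v_0(\varrho)>0$ on
$B(x_0,r_0)$, and this ball does not meet $\partial D$.

By the Laplacian comparison theorem, $\Delta v_0(\varrho)\ge-\lambda v_0(\varrho)$ weakly
on the ball. Thus $\phi-v_0(\varrho)$ is non-negative and superharmonic there. It
vanishes at $x_0$, hence identically. It follows that $\varrho$ is smooth on the punctured
ball with $\Delta\varrho=h_0(\varrho)$. The equality case of the comparison theorem gives
the isometry.

In $\R^d$, analyticity gives $\phi=j_d(\sqrt\lambda|x-x_0|)$ on all of $D$. So $\partial D$
consists of spheres centered at $x_0\in D$, and $D$ is a ball. The converse holds because
$|j_d'|$ attains its maximum before the first zero of $j_d$.
\end{proof}

\subsection{Upper bound estimate}

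Here $n=\infty$ is allowed, in which case $h_1(t)=\theta+Kt$. In this subsection
$W=v_1'\circ v_1^{-1}$ on $[0,v_*)$.

\begin{theorem}\label{Tup}
Assume \eqref{CD} and $H-NV\ge-\theta$, and let $(\phi,\lambda)\in\Eig(L)$. Suppose that
$\theta\ge0$ or that $\phi$ does not change sign. Then $v_*<\infty$ and
$\cR(\phi)\le M_n(K,\theta,\lambda)$. If $K,\theta\ge0$, then
$M_n(K,\theta,\lambda)=1/v_1(b)\le\theta+\sqrt{\lambda+K}$.
\end{theorem}

\begin{proof}
Put $c_0=\|\phi\|_\infty/v_*\ge0$ and $G_c=cW(|\phi|/c)$ for $c>c_0$. Suppose that
$|\nabla\phi|\le G_c$ on $D$, with equality at $x$. Then $\nabla\phi(x)\ne0$. We show that
equality holds near $x$.

(i) If $\phi(x)\ne0$, then $x$ is an interior point. Lemma \ref{Lboch} applies to
$\phi=\pm cv_1(\rho)$, for which $q=|\nabla\phi|/G_c$.

(ii) If $x\in\partial D$, then $\phi$ has a constant sign near $x$, and again
$\phi=\pm cv_1(\rho)$ there. We have $\rho=0$ on the boundary and $\nabla\rho(x)=N$. Hence
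$L\rho=Nq-H+NV$ at $x$. By \eqref{Lrho}, $L\rho(x)=h_1(0)=\theta$. So
$Nq(x)=\theta+H-NV\ge0$, and Lemma \ref{Lboch} applies.

(iii) If $x$ is an interior zero of $\phi$, then $\phi$ changes sign, so $\theta\ge0$. We
have $W(u)=1-\theta u+O(u^2)$ and $|\nabla\phi(x)|=c$. Along the unit speed geodesic
through $x$ in the direction of $\nabla\phi(x)$,
$$|\nabla\phi|\le c-\theta c|t|+O(t^2),$$
with equality at $t=0$. The left side is smooth in $t$, so $\theta=0$. Then $h_1$ and
$v_1$ extend to odd solutions of \eqref{ric} and \eqref{ode}. Lemma \ref{Lboch} applies to
$\phi=cv_1(\rho)$, where now $\rho$ takes both signs.

By Lemma \ref{Lslide},
\begin{equation}\label{point}
|\nabla\phi|<c\,W(|\phi|/c),\qquad c>c_0.
\end{equation}
By Hopf's lemma, $\phi$ has a zero at which $\nabla\phi\ne0$. At this point \eqref{point}
gives $0<|\nabla\phi|\le c_0$, so $v_*<\infty$. Letting $c\downarrow c_0$ in \eqref{point}
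gives $\cR(\phi)\le M_n$.

Now let $K,\theta\ge0$. Then $0\le h_1\le\theta+Kt$, so $v_1''\le-\lambda v_1$ on $[0,b)$.
Hence $b<\infty$, $v_1'(b)=0$, $M_n=1/v_1(b)$ and $tv_1'\le v_1$. It follows that
$-v_1''\le\theta v_1'+(\lambda+K)v_1$. The function $y=v_1'-\theta(v_1(b)-v_1)$ therefore
satisfies
$$y\le v_1',\qquad-y'\le(\lambda+K)v_1,\qquad y(b)=0.$$
So $(y^+)^2+(\lambda+K)v_1^2$ is non-decreasing on $[0,b]$. Comparing its values at the
endpoints gives $1-\theta v_1(b)\le\sqrt{\lambda+K}\,v_1(b)$.
\end{proof}

\subsection{Optimality}\label{opt}

Let $V=0$, $n=d$ and $\kappa=K/(d-1)$. For $K\ge0$ put $\theta_K=\sqrt{(d-1)K}$. We use
metrics $dt^2+w(t)^2g_{\mathbb S^{d-1}}$ and write $h=(d-1)w'/w$. The radial
eigenfunctions are the solutions of \eqref{ode}. The mean curvature of the boundary is $h$
at a right endpoint and $-h$ at a left endpoint. The eigenvalues of the Ricci tensor are
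$-(d-1)w''/w$ and $-w''/w+(d-2)(1-w'^2)/w^2$. So $\Ric\ge-K$ provided that
\begin{equation}\label{warp}
w''\le\kappa w,\qquad w'^2-\kappa w^2\le1.
\end{equation}
The first condition is equivalent to $h'+h^2/(d-1)\le K$. On a compact interval where
$w>0$, the second can be arranged by multiplying $w$ by a small constant. If $w=s$ near
$t=0$ and $w'\ge0$, the second follows from the first, because
\begin{equation}\label{mono}
(w'^2-\kappa w^2)'=2w'(w''-\kappa w).
\end{equation}

\begin{lemma}\label{Ltail}
Let $K\ge0$, and assume that $\theta\ge0$ or $\theta>-\theta_K$. Let $(h,v)$ solve
\eqref{ric} and \eqref{ode} on $[t_0,\infty)$, with $h\ge0$. Then $h$ can be modified away
from $t_0$, remaining smooth and non-negative with $h'+h^2/(d-1)\le K$, so that the
continued solution $v$ satisfies
$$v(T)=0,\quad h(T)\ge-\theta\qquad\text{for some }T>t_0.$$
Alternatively, one can arrange that $v'(T)=0$ and $h=0$ near $T$. In both cases $E$ is
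non-increasing on $[t_0,T]$.
\end{lemma}

\begin{proof}
Multiply $h$ by a smooth non-increasing cutoff $\chi$ which equals $1$ near $t_0$ and
vanishes for large $t$. Then $(\chi h)'+(\chi h)^2/(d-1)\le\chi K\le K$. Where $\chi=0$,
the vector $(\sqrt\lambda\,v,v')$ rotates at constant speed, so $v$ and $v'$ vanish
periodically. This settles everything except the first alternative for
$-\theta_K<\theta<0$.

In that case fix a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on
$[1,\infty)$. From a large time $t_1$ on, let $h'=\psi(t-t_1)(K-h^2/(d-1))$. Then $h$
increases from $0$ towards $\theta_K$. So $h(t_1+\ell)\ge-\theta$ for some $\ell$
independent of $t_1$. The value $v(t_1+\ell)$ is a fixed linear form in the rotating
vector $(\sqrt\lambda\,v(t_1),v'(t_1))$, so it vanishes for a suitable $t_1$. The last
claim follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2) and (3)]
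(a) \emph{Lower bound, for $K,\theta$ as in Lemma \ref{Ltail}.} Start with $w=s$ and
$v=v_0$. Take $t_0=R$ if $R<\infty$. Otherwise take $t_0$ so large that $E(t_0)\le m_d^2$.
In both cases $|v'|\le m_d$ on $[0,t_0]$ and $E(t_0)\le m_d^2$. Continue by Lemma
\ref{Ltail}. The resulting manifold $\{t\le T\}$ satisfies \eqref{curv}, and $v$ is a
Dirichlet eigenfunction with $v(0)=1$ and $|v'|\le m_d$. By \eqref{main}, $\cR(v)=m_d$.

(b) \emph{Lower bound, remaining cases.} We claim that $R<\infty$ and $h_0(R)\ge-\theta$.
The ball of radius $R$ in the space form then attains the bound. The claim is a form of
Kasue's eigenvalue comparison \cite{Ka}, and we deduce it from Theorem \ref{Tup}. Since
$R$ is non-increasing in $\lambda$ and $h_0$ is decreasing, we may assume that $\lambda$
is a first eigenvalue. Then $v_*<\infty$.

If $K>0$ and $\theta=-\theta_K$, then $h_1\equiv-\theta_K$, and $v_*<\infty$ forces
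$\lambda>\theta_K^2/4$. This number is the bottom of the spectrum of the hyperbolic space
form, so $R<\infty$. Moreover $h_0>\theta_K$.

In all other remaining cases there is $T>0$ with $h_0(T)=-\theta$, and
$h_1(t)=-h_0(T-t)$. Suppose that $R>T$. Then $u(t)=v_0(T-t)$ is a positive non-decreasing
solution of \eqref{ode} on $[0,T]$, with $h=h_1$. Hence $v_1$ is a positive multiple of
$$u(t)\int_0^tu(a)^{-2}s(T-a)^{1-d}\,da,$$
which has positive derivative and is unbounded on $[0,T)$. This contradicts $v_*<\infty$.
So $R\le T$.

(c) \emph{Upper bound, for $K,\theta$ as in Lemma \ref{Ltail}.} If $\theta\ge0$, start with
$(h_1,v_1)$ on $[0,b]$ and continue by Lemma \ref{Ltail} with $t_0=b$. Since $E$ is
non-increasing on $[0,T]$, we have $\max|v'|=1$ and $\max|v|=v_1(b)$. So
$[0,T]\times\mathbb S^{d-1}$, with $w$ small, attains $M_d(K,\theta,\lambda)$.

If $-\theta_K<\theta<0$, start instead with the model for $\theta=0$, continue it so that
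$h(T)\ge-\theta$, and extend $h$ and $v$ to $[-T,T]$ as odd functions. This attains
$M_d(K,0,\lambda)$.

(d) \emph{Upper bound for first eigenfunctions.} Let $K,\theta\in\R$ and $v_*<\infty$. We
approach $M_d(K,\theta,\lambda)$ by first eigenfunctions with eigenvalue $\lambda$. By
Theorem \ref{Tup}, this proves the remaining assertions.

First, $b<\infty$. Otherwise $h_1$ is bounded, and integrating \eqref{ode} gives
$$v_1'(t)\le1+\|h_1\|_\infty v_*-\lambda\int_0^tv_1\longrightarrow-\infty.$$
If $h_1$ blows up at $b$, then $h_1(t)=-h_0(b-t)$, and the bounded solution $v_1$ is a
multiple of $v_0(b-t)$. The ball of radius $b$ in the space form then attains $M_d$. So
assume that $h_1$ is finite at $b$. Then $v_1'$ has a simple zero at $b$.

We close the collar with a small cap. Let $w_1>0$ satisfy $(d-1)w_1'/w_1=h_1$, so that
$w_1''=\kappa w_1$. For $\tau$ near $b$ and small $\eps>0$, put
$$w=\eps w_1\ \text{on }[0,\tau],\qquad w(t)=s(T-t)\ \text{on }[\tau,T],$$
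where $T$ is determined by continuity and $T-\tau$ is of order $\eps$. The corner at $\tau$
is concave. Smooth it by convolution with an even non-negative mollifier supported in
$[-\eps^2,\eps^2]$, normalized so as to fix the solutions of $w''=\kappa w$. This changes
$w$ only on $[\tau-\eps^2,\tau+\eps^2]$, and the new function satisfies $w''\le\kappa w$.

The quantity $w'^2-\kappa w^2$ is $O(\eps^2)$ to the left of this interval and at the zeros
of $w'$, and it equals $1$ to the right. By \eqref{mono} it is monotone on each interval
where $w'\ne0$. So \eqref{warp} holds. We obtain a smooth manifold with a pole at $T$
which satisfies \eqref{curv}.

Let $u$ be the solution of \eqref{ode} for this metric that is regular at the pole, with
$u(T)=1$. On $[\tau-\eps^2,T]$ we have $w(t')\le2w(t)$ for $t\le t'$, and
$$u'(t)=\lambda w(t)^{1-d}\int_t^Tw^{d-1}u.$$
Hence $u=1+O(\eps^2)$ and $u'=O(\eps)$ there. So on $[0,\tau-\eps^2]$ the function $u$ is
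$O(\eps)$-close in $C^1$, uniformly in $\tau$, to the solution $u_\tau$ of \eqref{ode} with
$h=h_1$, $u_\tau(\tau)=1$ and $u_\tau'(\tau)=0$.

The Wronskian $w_1^{d-1}(v_1'u_\tau-v_1u_\tau')$ is constant. Thus $u_\tau(0)$ has the sign
of $v_1'(\tau)$, which changes at $\tau=b$. By continuity we can choose
$\tau=\tau(\eps)\to b$ such that $u(0)=0$. Then $u$ is a positive multiple of $v_1$ on
$[0,\tau-\eps^2]$, and it is positive on $(0,T]$. So it is a first eigenfunction with
eigenvalue $\lambda$, and $\cR(u)\to M_d(K,\theta,\lambda)$ as $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We keep the operator $L$ and the notation of Lemma \ref{Lboch}. If $N\phi=0$ on
$\partial D$, then $N|\nabla\phi|^2=2\,\I(\nabla\phi,\nabla\phi)$ and $N\rho=0$. Hence
\begin{equation}\label{Nq}
N\log q=\I(\nu,\nu)\quad\text{at boundary points where }q>0.
\end{equation}

\subsection{The case with convex or empty boundary}

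\begin{theorem}\label{Tconv}
Assume \eqref{CD}, and let $\partial D$ be convex or empty. Then the conclusions of Theorem
\ref{Tlow} (for $n<\infty$) and of Theorem \ref{Tup} (with $\theta=0$) hold for all
$(\phi,\lambda)\in\Eig_N(L)$. If $V=0$, $n=d$ and $K\ge0$, then $m_d(K,\lambda)$ and
$M_d(K,0,\lambda)$ are attained for every $\lambda>0$, both with convex and with empty
boundary.
\end{theorem}

\begin{proof}
By \eqref{Nq}, the last part of Lemma \ref{Lboch} applies at every boundary contact point.
Hence Lemma \ref{Lprof}(a) holds for Neumann eigenfunctions, and the proof of Theorem
\ref{Tlow} is unchanged.

For the upper bound, write $\phi=cv_1(\rho)$ on all of $D$, using the odd model with
$\theta=0$. Lemmas \ref{Lboch} and \ref{Lslide} give \eqref{point}. Since $\phi$ changes
sign, Hopf's lemma again provides a zero at which $\nabla\phi\ne0$, and we conclude as
before.

For equality, repeat constructions (a) and (c) of Subsection \ref{opt} with the second
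alternative of Lemma \ref{Ltail}. In (c), use the odd model on $[-T,T]$. The metric is a
product near the boundary and $v'=0$ on it. So the boundary is totally geodesic, and the
double is a smooth closed example.
\end{proof}

\subsection{The non-convex case}

Let $f\in C^2(D)$ satisfy $\inf f=1$ and $\I+N\log f\ge0$. Put
$\gamma=\|\nabla\log f\|_\infty$ and
$$K(f)=\sup_D\{K+2|\nabla\log f|^2-L\log f\}.$$

\begin{theorem}\label{Tnon}
Assume \eqref{CD}, and let $(\phi,\lambda)\in\Eig_N(L)$. Then
$$\cR(\phi)\le\|f\|_\infty\Big(\gamma+\sqrt{\lambda+K(f)^+}\Big).$$
If $n<\infty$, then for every $\eps>0$,
$$\cR(\phi)\ge\frac{\beta_{n+\eps}\,\lambda}
{\|f\|_\infty^2\sqrt{\lambda+K(f)^++4\gamma^2/\eps}}.$$
\end{theorem}

\begin{proof}
Suppose that $\phi=cv(\rho)$ near a point $x$, and that $Q=\log(fq)$ has a local maximum
equal to $0$ at $x$. If $x\in\partial D$, then $NQ(x)\ge0$ by \eqref{Nq}, and therefore
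$NQ(x)=0$. So in all cases $\nabla Q(x)=0$. Taylor's formula shows that $\Hess_Q(x)$ is
non-positive on a half-space, hence everywhere. Thus $LQ(x)\le0$.

Put $\tau=1/f(x)\in(0,1]$ and $\eta=\langle\nabla\log f,\nu\rangle(x)$. Then $q=\tau$ and
$A=-\tau\eta$ at $x$, and \eqref{key} yields
\begin{equation}\label{contact}
K(f)-\eta^2\ge\frac{(h+\xi(1-\tau^2)+\tau\eta)^2}{(n-1)\tau^2}
+h'+\xi'(1-\tau^2)+2\tau\xi\eta.
\end{equation}

(a) \emph{Upper bound.} Let $\omega>\|f\|_\infty(\gamma+\sqrt{\lambda+K(f)^+})$ and
$v(t)=\sin\omega t$ for $|t|<\pi/(2\omega)$. Then
$$h=\omega^{-1}(\omega^2-\lambda)\tan\omega t,\qquad\xi=-\omega\tan\omega t.$$
Take $G_c=\omega\sqrt{c^2-\phi^2}/f$ for $c>\|\phi\|_\infty$, so that
$fq=|\nabla\phi|/G_c$. Suppose that $|\nabla\phi|\le G_c$, with a contact point. There
\eqref{contact} gives
$$K(f)^+\ge\frac{\tau^2\omega^2-\lambda}{\cos^2\omega\rho}-2\tau\omega\eta\tan\omega\rho.$$
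Multiplying by $\cos^2\omega\rho$, we get
$(\tau\omega)^2-\gamma\tau\omega\le\lambda+K(f)^+$. This contradicts the choice of
$\omega$. So the contact set is empty, and Lemma \ref{Lslide} gives $\cR(\phi)\le\omega$.

(b) \emph{Lower bound.} Normalize $\max\phi=\|\phi\|_\infty=1$. Put $k=n+\eps$ and choose
$\bar K>0$ with
\begin{equation}\label{Kbar}
\lambda+\bar K>\|f\|_\infty^2\big(\lambda+K(f)^++4\gamma^2/\eps\big).
\end{equation}
Let $v$ be the profile of Lemma \ref{Lbes} for $(k,\bar K)$, with its function $W$. Suppose
that $\|f\|_\infty\|\nabla\phi\|_\infty\le|v'(r)|$, and take $G_c=cW(\phi/c)/f$ for $c>1$.
If $|\nabla\phi|\le G_c$, then any contact point satisfies $\phi>cv(r)$, so
\eqref{contact} holds there.

The function $z=h+\xi=-\lambda v/v'$ is non-negative and satisfies $z'=-\lambda-z\xi$. With
$p=1/(n-1)$ and $\bar p=1/(k-1)$, the right side of \eqref{contact} equals
$$S=p\big(\tau h+(\tau^{-1}-\tau)z+\eta\big)^2+\tau^2h'-(1-\tau^2)(\lambda+z\xi)
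+2\tau\xi\eta.$$
We use $(\tau h+X)^2\ge\tau^2h^2+2\tau hX$, and then $0\le\xi\le\bar ph$ and
$h'\ge\bar K-\bar ph^2$:
\begin{align*}
S&\ge\tau^2(h'+ph^2)-(1-\tau^2)\lambda+(1-\tau^2)z(2ph-\xi)+2\tau\eta(\xi+ph)\\
&\ge\tau^2(\lambda+\bar K)-\lambda+(p-\bar p)\tau^2h^2-2(p+\bar p)\tau h|\eta|\\
&\ge\tau^2(\lambda+\bar K)-\lambda-\frac{(p+\bar p)^2}{p-\bar p}\,\eta^2.
\end{align*}
Now $(p+\bar p)^2/(p-\bar p)=p-\bar p+4/\eps\le1+4/\eps$. Hence \eqref{contact} gives
$$\tau^2(\lambda+\bar K)\le\lambda+K(f)+4\gamma^2/\eps,$$
which contradicts \eqref{Kbar}. So the contact set is empty.

By Lemma \ref{Lslide}, $|\nabla\phi|\le W(\phi)/f\le W(\phi)$. Since $k>d$, this
contradicts Lemma \ref{Lprof}(b). Therefore
$$\|f\|_\infty\|\nabla\phi\|_\infty>|v'(r)|\ge\frac{\beta_k\lambda}{\sqrt{\lambda+\bar K}}.$$
Let $\bar K$ decrease to the limit allowed by \eqref{Kbar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
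The Dirichlet case follows from \eqref{expl}. In the Neumann case it suffices to treat
large $\lambda$, since Theorem \ref{T2} with a fixed $f$ covers bounded $\lambda$. Choose
$\delta\ge0$ with $\I\ge-\delta$. Let $\chi$ be smooth, non-decreasing and constant on
$[1,\infty)$, with $\chi(0)=0$ and $\chi'(0)=1$. For large $\lambda$, the function defined
by
$$\log f=\delta\lambda^{-1/2}\chi\big(\sqrt\lambda\,\dist(\cdot,\partial D)\big)$$
is smooth and admissible. It satisfies
$$\|f\|_\infty=1+O(\lambda^{-1/2}),\qquad\gamma=O(1),\qquad K(f)^+=O(\sqrt\lambda).$$
Also $\beta_{d+\eps}\ge|j_{d+\eps}'(r_d)|=\beta_d-O(\eps)$, with $r_d$ as in Lemma
\ref{Lbes}. Apply Theorem \ref{T2}(2) with $\eps=\lambda^{-1/2}$.

On the unit ball, every radial eigenfunction has $\cR(\phi)=\beta_d\sqrt\lambda$. Next
consider eigenfunctions of the form $g(|x|)\operatorname{Re}(x_1+ix_2)^l$ with $l\ge1$.
Rotate a maximum point of $|\phi|$ in the $(x_1,x_2)$-plane. Its orbit is a circle of radius
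at most $1$, on which $\phi$ is a cosine of frequency $l$ and amplitude $\|\phi\|_\infty$.
Hence $\cR(\phi)\ge l$. For the lowest such eigenfunction, with either boundary condition,
$\sqrt\lambda$ is at most the first zero of $J_{l+d/2-1}$, which is $l(1+o(1))$. So
$\cR(\phi)/\sqrt\lambda\to1$ as $l\to\infty$.
\end{proof}

\end{document}
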